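\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Rx}[1]{\textnormal{Rx}$_{#1}$}
\newcommand{\Tx}[1]{\textnormal{Tx}$_{#1}$}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ht}{\tilde H}
\newcommand{\Dl}{\mc D_{\textnormal{lin}}}
\newcommand{\Db}{\bar{\mc D}_{\textnormal{lin}}}

\begin{document}
\title{Degrees of Freedom of Two-Receiver X Channels with Delayed Feedback and Many Transmitters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian X channel with $K$ transmitters, two receivers, one antenna per node and delayed channel state information at the transmitters is considered. For $K\geq 3$, its sum degrees of freedom (DoF) were known only to lie between $6/5$ and $4/3$. Two classes of codes are treated: (i) linear codes, and (ii) arbitrary codes.

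For linear codes, the sum DoF are determined for every $K$, for fading with or without memory. They equal $2/(2-\eta_K)$, where $\eta_K=\frac13\prod_{j=2}^{K-1}j^3/(j^3-1)$. This value is $21/17$ for $K=3$ and increases strictly to $2/(2-\pi/\cosh(\sqrt3\pi/2))\approx1.2593$. The outer bound is a linear program. Its variables are the flows of an optimal scheme, in which overheard sums of symbols pass through a cascade of queues and lose one transmitter at each stage.

For arbitrary codes, Rayleigh fading and $K\geq3$, the sum DoF are at most $\min\{(4K-2)/(3K-1),\,25/19\}$. This does not meet the inner bound. Together, however, the bounds show that extra transmitters increase the DoF, and that the DoF stay bounded away from the value $4/3$ of cooperating transmitters.
\end{abstract}

\section{Introduction}
In an X channel, every transmitter has a message for every receiver \cite{MMK,JS}. Suppose there are $K$ transmitters and two receivers, each with one antenna. With instantaneous channel state information at the transmitters (CSIT), the sum degrees of freedom (DoF) are $2K/(K+1)$ \cite{CJ}. Every new transmitter helps, and as $K$ grows, separate transmitters do as well as cooperating ones.

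Much less is known when the CSIT is delayed. Cooperating transmitters form a broadcast channel, which has $4/3$ DoF \cite{MAT}. Its transmitter can rebuild what the wrong receiver has overheard and use it as side information. In the X channel, an overheard signal is a sum over several transmitters, and none of them can rebuild it. For $K=2$, it was nevertheless shown that $8/7$ \cite{MJS} and then $6/5$ \cite{GMK} are achievable. Lashgari, Avestimehr and Suh \cite{LAS} proved that $6/5$ is optimal among linear codes, and Kao and Avestimehr \cite{KA} treated linear codes for two multi-antenna transmitters. For $K\geq3$, the best bounds on the sum DoF that we know of are the inherited ones,
\begin{align}
 6/5\leq d_\Sigma\leq 4/3, \label{eq:old}
\end{align}
both for linear and for arbitrary codes. They leave open whether further transmitters help at all, and whether many of them can replace cooperation.

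This paper determines the linear sum DoF for every $K$. It also answers the two questions above for arbitrary codes.

Our terminology and presentation follow the work of Heindlmaier and Saeedi Bidokhti \cite{HS} on broadcast erasure channels with feedback and memory. They write the outer bound as a linear program whose variables turn out to be the frequencies of coding actions in a network of virtual queues. One pair of queues holds \emph{poisoned} packets, which were received only as part of an undecodable sum. A later \emph{remedy} delivers them or turns them into ordinary overheard packets. (The queues go back to \cite{GT}, and poison and remedy to \cite{Traskov,KW}.) In the X channel, the medium itself poisons packets, and a poison may involve any number of transmitters. We use one layer of queues for each such number, and an outer bound that assigns every slot of a given code to a layer.

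The contributions are the following.
\begin{itemize}
\item We give an explicit remedy that converts poisons involving $s$ transmitters into poisons involving $s-1$. A cascade of remedies exceeds $6/5$ for every $K\geq3$. For $K=2$, the scheme reduces to that of \cite{GMK}.
\item We prove a matching outer bound for linear codes. Its first layer corresponds to the rank argument of \cite{LAS}. The other layers need a new lemma on the effect of one random equation (Lemma~\ref{lem:generic}).
\item We lower the upper bound in \eqref{eq:old} for arbitrary codes, by an amount that does not vanish as $K\to\infty$. We do not determine the exact DoF for arbitrary codes.
\end{itemize}

Two other lines of work deal with larger X channels. The schemes of \cite{AGK} serve many receivers from two transmitters. The gains of \cite{LTH} rely on a feedback delay that is shorter than the coherence time, so that current CSIT is available in some slots.

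Sections~\ref{sec:notation} and \ref{sec:model} fix the notation and the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:outer} contains the outer bounds and Section~\ref{sec:scheme} the coding scheme. Section~\ref{sec:num} evaluates the bounds, and Section~\ref{sec:concl} lists what remains open. The longer proofs are in the appendices.

\section{Notation}
\label{sec:notation}
We write $[K]=\{1,\ldots,K\}$, $X^n=(X_1,\ldots,X_n)$, and $\bar\imath=3-i$ for $i\in\{1,2\}$. The span of vectors $v_1,v_2,\ldots$ is $\langle v_1,v_2,\ldots\rangle$, and $g\cdot x=\sum_k g_kx_k$. For a complex number $x$, the floor $\lfloor x\rfloor$ acts on the real and imaginary parts. Entropy and mutual information are $H(\cdot)$ and $I(\cdot\,;\cdot)$. They are measured with logarithms to the base $4$, and $\ln$ is the natural logarithm. Empty sums are $0$ and empty products are $1$.

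\section{System Model}
\label{sec:model}
Transmitter \Tx{k}, $k\in[K]$, $K\geq2$, has a message $W_{ik}$ for receiver \Rx{i}, $i\in\{1,2\}$. The messages are uniform and independent. In slot $t$, the input is $X_t=(X_{1,t},\ldots,X_{K,t})\in\mathbb C^K$ and the outputs are
\begin{align}
 Y_{1,t}=h_t\cdot X_t+N_{1,t},\qquad Y_{2,t}=g_t\cdot X_t+N_{2,t}.
\end{align}
The noise variables are i.i.d.\ $\mc{CN}(0,1)$. The channel state is $G_t=(h_t,g_t)\in\mathbb C^{2K}$. States, noise and messages are mutually independent. The input $X_{k,t}$ is a function of $(W_{1k},W_{2k},G^{t-1})$, and each transmitter has average power at most $P$. After $n$ slots, \Rx{i} decodes its $K$ messages from $(Y_i^n,G^n)$. We distinguish two setups.

\begin{definition}[General case]
Let all entries of $G_1,G_2,\ldots$ be i.i.d.\ $\mc{CN}(0,1)$, and let $R_i$ be the total rate of the messages for \Rx{i}. The region $\mc D$ is the closure of the set of pairs $d_i=\lim_{P\to\infty}R_i(P)/\log P$, $i=1,2$, where the rates $R_i(P)$ are achievable with vanishing error probability at power $P$.
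\end{definition}

\begin{definition}[Linear case, as in \cite{LAS}]
Let $G^n$ have a joint density for every $n$. Arbitrary memory is permitted. In a \emph{linear code}, the message $W_{ik}$ is a vector $w_{ik}$ of $m_{ik}$ complex symbols, and $X_{k,t}$ is a linear form in $(w_{1k},w_{2k})$ whose coefficients are measurable functions of $G^{t-1}$. With probability one, $w_{i1},\ldots,w_{iK}$ must be linear functions of the $n$ noiseless outputs of \Rx{i}. Put $m_i=\sum_km_{ik}$. The region $\Dl$ is the closure of the set of pairs $(m_1/n,m_2/n)$ of linear codes.
\end{definition}

The maxima of $d_1+d_2$ over $\mc D$ and $\Dl$ are denoted by $d_\Sigma(K)$ and $d_\Sigma^{\rm lin}(K)$.

\begin{remark}
\label{rem:outer_code}
Under Rayleigh fading, $\Dl\subseteq\mc D$. To see this, repeat a linear code over many blocks. Choose $c$ so that, with probability at least $1-\delta$, all encoding and decoding coefficients of a block have modulus at most $c$. A transmitter stays silent when one of its coefficients is larger. The receivers recognize the good blocks, and there they obtain each symbol without interference and with bounded noise variance. An outer code then carries $(1-\delta)\log P-O(1)$ per symbol.
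\end{remark}

\section{Main Results}
\label{sec:main}
\subsection{Linear Case}
Let $\Db$ be the set of pairs $(d_1,d_2)\geq0$ such that, for each $i\in\{1,2\}$, there are nonnegative numbers $b$, $x_s$, $f_s$, $s\in[K-1]$, with
\begin{align}
 d_{\bar\imath}+b&\leq1 \label{eq:lp1}\\
 d_i&\leq f_s+b-x_s, && s\in[K-1] \label{eq:lp2}\\
 \sum_{l=1}^{s-1}\frac{f_l}{l(l+1)}&\leq x_s, && s\in[K-1] \label{eq:lp3}\\
 \sum_{l=1}^{K-1}\frac{f_l}{l(l+1)}&\leq b-\frac{d_i}{K}. \label{eq:lp4}
\end{align}
Define
\begin{align}
 \eta_K=\frac{K-1}{K}\prod_{s=2}^K\frac{s(s-1)}{s^2-s+1}=\frac13\prod_{j=2}^{K-1}\frac{j^3}{j^3-1}. \label{eq:eta}
\end{align}
The two expressions agree because both equal $1/3$ for $K=2$ and both have ratio $\eta_{K+1}/\eta_K=K^3/(K^3-1)$.

\begin{theorem}
\label{thm:lin}
For every $K\geq2$,
\begin{align}
 \Dl=\Db=\big\{(d_1,d_2)\geq0:\ d_{\bar\imath}+(1-\eta_K)d_i\leq1,\ i=1,2\big\}. \label{eq:polygon}
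\end{align}
In particular, $d_\Sigma^{\rm lin}(K)=2/(2-\eta_K)$.
\end{theorem}

The sequence $\eta_K$ is strictly increasing. With $a=(1+\sqrt{-3})/2$ we have $s^2-s+1=(s-a)(s-1+a)$ and $a(1-a)=1$, so Euler's product and reflection formulas give
\begin{align}
 \lim_{K\to\infty}\eta_K=\Gamma(a)\Gamma(1-a)=\frac{\pi}{\cosh(\sqrt3\pi/2)}\approx0.4118.
\end{align}

\subsection{General Case}
\begin{theorem}
\label{thm:gen}
Let $K\geq3$ and $\theta_K=\max\{K/(2K-1),\,13/25\}$. Every $(d_1,d_2)\in\mc D$ satisfies $d_{\bar\imath}+\theta_Kd_i\leq1$ for $i=1,2$. Hence
\begin{align}
 \frac{2}{2-\eta_K}\leq d_\Sigma(K)\leq\min\left\{\frac{4K-2}{3K-1},\ \frac{25}{19}\right\}. \label{eq:sandwich}
\end{align}
\end{theorem}

The lower bound in \eqref{eq:sandwich} follows from Theorem~\ref{thm:lin} and Remark~\ref{rem:outer_code}. Evaluating \eqref{eq:sandwich} answers the two questions of the introduction.

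\begin{cor}
For arbitrary codes, $d_\Sigma(5)\geq637/509>5/4\geq d_\Sigma(3)$, and $\sup_Kd_\Sigma(K)\leq25/19<4/3$.
\end{cor}

\section{Outer Bounds}
\label{sec:outer}
By symmetry, we take $i=1$ throughout. The task is to bound from below the interference that the messages for \Rx{1} cause at \Rx{2}.

\subsection{Linear Case}
Fix a linear code. Let $V_k$ be the space of linear forms in $w_{1k}$, let $V=V_1\oplus\cdots\oplus V_K$, and let $\pi_k$ be the projection onto $V_k$. Thus $\dim V=m_1$. Let $v_{k,t}\in V_k$ be the part of $X_{k,t}$ that depends on $w_{1k}$. In slot $t$, the symbols for \Rx{1} appear at \Rx{1} and \Rx{2} as
\begin{align}
 z_t=\sum_kh_{k,t}v_{k,t}\qquad\text{and}\qquad y_t=\sum_kg_{k,t}v_{k,t},
\end{align}
respectively. Put $E_t=\langle y_1,\ldots,y_t\rangle$. With probability one,
\begin{align}
 \langle z_1,\ldots,z_n\rangle=V,\qquad m_2+\dim E_n\leq n. \label{eq:dec}
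\end{align}
The first relation holds because \Rx{1} decodes. The second holds because the decoding map of \Rx{2} has rank $m_2$ and annihilates an interference space of dimension $\dim E_n$ in $\mathbb C^n$.

A \emph{box} is a subspace $A=A_1\oplus\cdots\oplus A_K$ with $A_k\subseteq V_k$. Sums and intersections of boxes are boxes. For an integer $s\geq1$ and a subspace $E\subseteq V$, define
\begin{align}
 F_s(A,E)=s\dim(A\cap E)-\dim A,\qquad \Phi_s(E)=\max_{A\text{ a box}}F_s(A,E)\geq0.
\end{align}
Including one more equation of $E$ in a box earns $s$ and costs at most one dimension per transmitter involved. So it never hurts to include an equation that involves at most $s$ transmitters. The next lemma is the usual lattice property of supermodular functions, which underlies principal partitions \cite{Fujishige} and Harder--Narasimhan filtrations.

\begin{lemma}
\label{lem:lattice}
The function $F_s(\cdot,E)$ has a smallest maximizer and a largest maximizer. Denote the largest by $B_s(E)$. If $E\subseteq E'$, then $B_s(E)\subseteq B_s(E')$.
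\end{lemma}
\begin{IEEEproof}
Let $A,B$ be boxes and $E\subseteq E'$. The space $(A\cap E)/(A\cap B\cap E)$ embeds in $((A+B)\cap E')/(B\cap E')$, and $\dim(A+B)-\dim B=\dim A-\dim(A\cap B)$. Hence
\begin{align}
 F_s(A+B,E')+F_s(A\cap B,E)\geq F_s(A,E)+F_s(B,E'). \label{eq:super}
\end{align}
With $E'=E$, this shows that sums and intersections of maximizers are maximizers. With $A=B_s(E)$ and $B=B_s(E')$, it shows that $A+B$ is a maximizer for $E'$, so $A\subseteq B$.
\end{IEEEproof}

The delay of the CSIT enters only through the following lemma, which is proved in Appendix~\ref{app:generic}.

\begin{lemma}
\label{lem:generic}
Fix an integer $s\geq1$, a subspace $E\subseteq V$ and forms $v_k\in V_k$, $k\in[K]$. Put $y(g)=\sum_kg_kv_k$ and $E(g)=E+\langle y(g)\rangle$. For Lebesgue-almost every $g\in\mathbb C^K$ the following holds: if $y(g)\in E$ or $\Phi_s(E(g))>\Phi_s(E)$, then $v_1,\ldots,v_K\in B_s(E(g))$.
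\end{lemma}

Given $G^{t-1}$, the space $E_{t-1}$ and the forms $v_{k,t}$ are fixed, and $g_t$ has a density. We may therefore fix a realization of $G^n$ for which \eqref{eq:dec} holds, all $g_{k,t}$ are nonzero, and the conclusion of Lemma~\ref{lem:generic} holds in every slot and for every $s$.

Call slot $t$ \emph{innovative} if $y_t\notin E_{t-1}$, and \emph{$s$-covered} if $v_{k,t}\in B_s(E_n)$ for all $k$. We choose the variables of the linear program as
\begin{align}
 nb=\dim E_n,\qquad nf_s=\dim B_s(E_n),\qquad nx_s=\#\{t:\ t\text{ is innovative and $s$-covered}\}, \label{eq:vars}
\end{align}
and check the constraints for $d_1=m_1/n$ and $d_2=m_2/n$. Constraint \eqref{eq:lp1} is part of \eqref{eq:dec}.

There are $nb$ innovative slots. By Lemmas~\ref{lem:lattice} and \ref{lem:generic}, all other slots are $s$-covered. So exactly $n(b-x_s)$ slots are not $s$-covered. In an $s$-covered slot, $z_t\in B_s(E_n)$. Since the $z_t$ span $V$, we obtain \eqref{eq:lp2}.

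Next, $\Phi_s(E_0)=0$, and one slot raises $\Phi_s$ by at most $s$. By the same two lemmas, it can do so only if it is innovative and $s$-covered. Thus
\begin{align}
 \Phi_s(E_n)/s\leq nx_s. \label{eq:phi_up}
\end{align}
Evaluating $F_{l+1}(\cdot,E_n)$ at $B_l(E_n)$ gives
\begin{align}
 \frac{\Phi_{l+1}(E_n)}{l+1}\geq\dim(B_l(E_n)\cap E_n)-\frac{nf_l}{l+1}=\frac{\Phi_l(E_n)}{l}+\frac{nf_l}{l(l+1)}. \label{eq:phi_low}
\end{align}
Summing \eqref{eq:phi_low} over $l<s$ and using $\Phi_1\geq0$ and \eqref{eq:phi_up} proves \eqref{eq:lp3}.

Finally, $\pi_kE_n=\langle v_{k,1},\ldots,v_{k,n}\rangle=V_k$ by \eqref{eq:dec}. Every box $A$ therefore satisfies
\begin{align}
 F_K(A,E_n)\leq\sum_k\big[\dim(A\cap E_n)-\dim\pi_k(A\cap E_n)\big]\leq\sum_k\dim(E_n\cap\ker\pi_k)=Knb-m_1.
\end{align}
Together with the sum of \eqref{eq:phi_low} over $l<K$, this proves \eqref{eq:lp4}. As $\Db$ is a polyhedron and hence closed, $\Dl\subseteq\Db$.

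It remains to solve the linear program. For any feasible point, let
\begin{align}
 \sigma_s=d_1-b+\sum_{l=1}^{s-1}\frac{f_l}{l(l+1)},\qquad s\in[K].
\end{align}
By \eqref{eq:lp2} and \eqref{eq:lp3}, $f_s\geq\sigma_s$, and so $\sigma_{s+1}\geq\sigma_s\big(1+\frac1{s(s+1)}\big)$ for $s<K$. By \eqref{eq:lp4},
\begin{align}
 (d_1-b)\prod_{s=2}^K\frac{s^2-s+1}{s(s-1)}\leq\sigma_K\leq\frac{K-1}{K}\,d_1.
\end{align}
This says that $b\geq(1-\eta_K)d_1$. With \eqref{eq:lp1}, it follows that $\Db$ lies in the polygon in \eqref{eq:polygon}.

\subsection{General Case}
\label{sec:outer_gen}
Fix a large $P$ and a sequence of codes with vanishing error probability. We write $\alpha\lesssim\alpha'$ if $\alpha\leq\alpha'+Cn\log\log P+o(n)$, where $C$ depends only on $K$. Constants in $O(\cdot)$ also depend only on $K$. Abbreviate $W_k=W_{1k}$, $W=(W_1,\ldots,W_K)$ and $W_{\mc J}=(W_k)_{k\in\mc J}$, and let $\Omega=(W_{21},\ldots,W_{2K},G^n)$. Define the quantized noiseless outputs and the interference entropy by
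\begin{align}
 \bar Y_{1,t}=\lfloor h_t\cdot X_t\rfloor,\qquad\bar Y_{2,t}=\lfloor g_t\cdot X_t\rfloor,\qquad\beta=H(\bar Y_2^n|\Omega).
\end{align}
Since $Y_{i,t}-\bar Y_{i,t}$ has a bounded second moment, both $H(\bar Y_i^n|Y_i^n)$ and $I(W;Y_i^n|\bar Y_i^n,\Omega)$ are $O(n)$. Hence $I(W;Y_i^n|\Omega)=H(\bar Y_i^n|\Omega)+O(n)$. Fano's inequality and the power constraint give
\begin{align}
 nR_1\lesssim H(\bar Y_1^n|\Omega),\qquad nR_2+\beta\lesssim n\log P,\qquad\beta\leq n\log P+O(n). \label{eq:fano}
\end{align}

The next lemma says that a receiver which learns little from its outputs can estimate all $K$ inputs well. It rests on the observation behind the aligned image sets of \cite{DJ}, that distant inputs rarely give the same output. The proof is in Appendix~\ref{app:est}.

\begin{lemma}
\label{lem:est}
There is a random variable $\omega$, independent of $(W,\Omega)$, with the following property. For every $\mc J\subseteq[K]$ and every $t$, there are a function $\hat X_{\mc J,t}$ of $(\bar Y_2^n,W_{\mc J},\Omega,\omega)$ and a random integer $L_{\mc J,t}\geq0$ such that
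\begin{align}
 \|X_t-\hat X_{\mc J,t}\|\leq2^{L_{\mc J,t}},\qquad\sum_{t=1}^n\Ex L_{\mc J,t}\leq H(\bar Y_2^n|W_{\mc J},\Omega)+O(n). \label{eq:est}
\end{align}
\end{lemma}

We use it to split the interference into a part $r$, which \Rx{2} can attribute to individual transmitters, and a remainder $u$. The following is proved in Appendix~\ref{app:split}.

\begin{lemma}
\label{lem:split}
For $K\geq3$, there are $r,u\geq0$ such that $r+u\lesssim\beta$ and
\begin{align}
 nR_1&\lesssim r+\beta \label{eq:s1}\\
 nR_1&\lesssim r+Ku \label{eq:s2}\\
 nR_1&\lesssim\tfrac53r+5u. \label{eq:s3}
\end{align}
\end{lemma}

Adding $K-1$ times \eqref{eq:s1} to \eqref{eq:s2} gives $KnR_1\lesssim(2K-1)\beta$. Adding $10$ times \eqref{eq:s1} to $3$ times \eqref{eq:s3} gives $13nR_1\lesssim25\beta$. So $\theta_KnR_1\lesssim\beta$, and \eqref{eq:fano} yields $n(R_2+\theta_KR_1)\lesssim n\log P$. Letting $n\to\infty$ and then $P\to\infty$ proves the outer bound of Theorem~\ref{thm:gen}.

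\section{Optimal Coding Scheme}
\label{sec:scheme}
We now construct linear codes that fill the polygon in \eqref{eq:polygon}. Noise is omitted, as in the definition of $\Dl$. We describe the queues that serve \Rx{1}. A second copy serves \Rx{2}, with $g$ and $h$ exchanged.

\subsection{Queue Model}
Let $\mc S\subseteq[K]$ be nonempty. A \emph{poison} on $\mc S$ is a tuple $p=(p_k)_{k\in\mc S}$ such that \Tx{k} knows the \emph{component} $p_k$, a linear form in $w_{1k}$, and \Rx{2} knows the sum $\sum_{k\in\mc S}p_k$. Its \emph{order} is $|\mc S|$. A poison is \emph{delivered} once \Rx{1} knows all its components. A poison of order one is an ordinary overheard packet.

For every nonempty $\mc S\subseteq\{2,\ldots,K\}$, a queue $Q_{\mc S}$ stores poisons on $\mc S$. There are three kinds of actions, summarized in Table~\ref{tab:actions}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|l|}
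\hline
Action & Slots & Consumes & Produces\\ \hline
Injection & $K$ & $K^2-K+1$ message symbols & $K-1$ poisons on $\{2,\ldots,K\}$\\
Remedy on $\mc S$, $|\mc S|=s\geq2$ & $s$ & $s^2-s+1$ poisons on $\mc S$ & $s$ poisons on $\mc S\setminus\{j\}$ for each $j\in\mc S$\\
Reactive coding & $1$ & one poison of order one per receiver & nothing\\ \hline
\end{tabular}
\caption{Coding actions.}
\label{tab:actions}
\end{table}

\subsection{Packet Movement}
We number the slots within an action from $1$.

\emph{Injection.} \Tx{1} sends the same message symbol $a$ in all $K$ slots. In slot $t$, each \Tx{k} with $k\geq2$ sends a new message symbol $a_{k,t}$. Put $\gamma_{k,t}=g_{k,t}/g_{1,t}$. For $t<K$, \Rx{2} computes
\begin{align}
 \frac{Y_{2,t}}{g_{1,t}}-\frac{Y_{2,K}}{g_{1,K}}=\sum_{k=2}^Kq^t_k,\qquad\text{where }q_k^t=\gamma_{k,t}a_{k,t}-\gamma_{k,K}a_{k,K}. \label{eq:inj}
\end{align}
After the action, \Tx{k} can form $q_k^t$ from its delayed CSIT. So $q^1,\ldots,q^{K-1}$ are poisons on $\{2,\ldots,K\}$.

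\emph{Remedy.} Relabel the transmitters so that $\mc S=[s]$. Take $s^2-s+1$ poisons from $Q_{\mc S}$. Call one of them $p^0$, and index the others as $p^{t,j}$ with $t\in[s]$ and $2\leq j\leq s$. Set $p^{t,1}=p^0$ for all $t$. In slot $t$, each \Tx{k}, $k\in[s]$, sends $p_k^{t,k}$. The $s$ transmitters thus send components of $s$ different poisons. For every $t,j\in[s]$, \Rx{2} computes
\begin{align}
 Y_{2,t}-g_{j,t}\sum_{k=1}^sp_k^{t,j}=\sum_{k=1}^sq_k^{t,j},\qquad\text{where }q_k^{t,j}=g_{k,t}\,p_k^{t,k}-g_{j,t}\,p_k^{t,j}. \label{eq:rem}
\end{align}
Again, \Tx{k} can form $q_k^{t,j}$ afterwards. Since $q_j^{t,j}=0$, the tuple $q^{t,j}$ is a poison on $\mc S\setminus\{j\}$, and it joins that queue.

\emph{Reactive coding.} One poison of order one for \Rx{1} and one for \Rx{2} are sent in the same slot. If one transmitter holds both, it sends their sum. Each receiver knows the poison meant for the other and subtracts it, so both are delivered. If only one receiver has such poisons left, they are sent one at a time.

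\begin{prop}
\label{prop:back}
The following holds with probability one. If all poisons produced by an injection or a remedy are delivered, then \Rx{1} can recover everything that the action consumed.
\end{prop}
\begin{IEEEproof}
For an injection, put $q_k^K=0$. By \eqref{eq:inj},
\begin{align}
 Y_{1,t}=h_{1,t}a+\sum_{k=2}^K\frac{h_{k,t}}{\gamma_{k,t}}\big(\gamma_{k,K}a_{k,K}+q_k^t\big),\qquad t\in[K].
\end{align}
For a remedy, \eqref{eq:rem} with $j=1$ gives
\begin{align}
 Y_{1,t}=\sum_{k=1}^s\frac{h_{k,t}}{g_{k,t}}\big(g_{1,t}\,p_k^0+q_k^{t,1}\big),\qquad t\in[s].
\end{align}
Once the $q$'s are known, each of these is a square linear system. The unknowns are $(a,\gamma_{2,K}a_{2,K},\ldots,\gamma_{K,K}a_{K,K})$ in the first and $(p_1^0,\ldots,p_s^0)$ in the second. In both, the matrix has entries $h_{k,t}\,g_{1,t}/g_{k,t}$. For nonzero $g$'s, its determinant is a nonzero polynomial in the $h$'s, so it is invertible with probability one. The other symbols of an injection now follow from \eqref{eq:inj}. The other components in a remedy follow from
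$g_{j,t}\,p_k^{t,j}=g_{1,t}\,p_k^0+q_k^{t,1}-q_k^{t,j}$.
\end{IEEEproof}

\subsection{Network Flow}
Let $m_1$ and $m_2$ be multiples of $\prod_{s=2}^K(s^2-s+1)$. For each receiver in turn, we inject all its symbols and then empty its queues of order $K-1,K-2,\ldots,2$ by remedies. No poison is left over: by downward induction on $s$, the number of poisons entering a queue of order $s$ is a multiple of $\prod_{l=2}^s(l^2-l+1)$. Reactive coding then delivers all poisons of order one. By Proposition~\ref{prop:back} and upward induction on the order, each receiver recovers all its symbols.

Let $\phi_s$ be the number of components that enter the queues of order $s$ of \Rx{i}. From Table~\ref{tab:actions},
\begin{align}
 \phi_{K-1}=\frac{(K-1)^2}{K^2-K+1}\,m_i,\qquad\phi_{s-1}=\frac{s(s-1)}{s^2-s+1}\,\phi_s\quad(2\leq s\leq K-1).
\end{align}
Comparison with \eqref{eq:eta} shows that $\phi_1=\eta_Km_i$. An injection takes in $K^2-K+1$ symbols and returns $(K-1)^2$ components. A remedy takes in $s(s^2-s+1)$ components and returns $s^2(s-1)$. In both cases, the difference is the number of slots used. The injections and remedies for \Rx{i} therefore last $m_i-\phi_1=(1-\eta_K)m_i$ slots, and the whole scheme lasts
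\begin{align}
 n=(1-\eta_K)(m_1+m_2)+\eta_K\max\{m_1,m_2\}=\max_{i}\big\{m_{\bar\imath}+(1-\eta_K)m_i\big\}
\end{align}
slots. If idle slots are allowed, the pairs $(m_1/n,m_2/n)$ are dense in the polygon in \eqref{eq:polygon}. This completes the proof of Theorem~\ref{thm:lin}.

\begin{remark}
As in \cite{HS}, the variables of the outer bound describe the scheme. Let $f_s=\phi_s/n$, let $x_s$ be the fraction of slots spent on remedies of order at most $s$ for \Rx{i}, and let $b$ be the fraction spent on all its injections and remedies. Then \eqref{eq:lp2}--\eqref{eq:lp4} hold with equality. Constraint \eqref{eq:lp2} is the cut just above the queues of order $s$. Constraint \eqref{eq:lp3} says that one slot of a remedy of order $l+1$ moves $l(l+1)$ components.
\end{remark}

\begin{example}
Let $K=3$. For each receiver, three injections take $9$ slots, carry $21$ symbols and produce $6$ poisons of order two. Two remedies take $4$ slots and turn these into $8$ poisons of order one. Eight slots of reactive coding then serve both receivers. In total, $42$ symbols are delivered in $2\cdot13+8=34$ slots.
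\end{example}

\section{Numerical Results}
\label{sec:num}
Table~\ref{tab:num} evaluates Theorems~\ref{thm:lin} and \ref{thm:gen}. For linear codes, the third transmitter provides about $60\%$ of the total possible gain over $6/5$. For arbitrary codes and $K=3$, the gap between the bounds falls from $2/15$ in \eqref{eq:old} to $1/68$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$K$ & $\eta_K$ & Linear sum DoF (exact) & Upper bound for arbitrary codes\\ \hline
$3$ & $8/21$ & $21/17\approx1.2353$ & $5/4=1.2500$\\
$4$ & $36/91$ & $91/73\approx1.2466$ & $14/11\approx1.2727$\\
$5$ & $256/637$ & $637/509\approx1.2515$ & $9/7\approx1.2857$\\
$\to\infty$ & $\approx0.4118$ & $\approx1.2593$ & $25/19\approx1.3158$\\ \hline
\end{tabular}
\caption{Sum DoF with $K$ transmitters and two receivers.}
\label{tab:num}
\end{table}

\section{Conclusion}
\label{sec:concl}
We determined the linear sum DoF of the two-receiver X channel with delayed CSIT for any number of transmitters, together with the tradeoff between the two receivers. A cascade of remedies is optimal among linear codes. For arbitrary codes, extra transmitters help but cannot replace cooperation.

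It remains open whether nonlinear codes can exceed $2/(2-\eta_K)$. The proof of Lemma~\ref{lem:generic} uses the fact that dimensions are integers, and we have no analogue of this step for entropies. The tradeoff among all $2K$ messages and the case of more than two receivers are also not treated here.

\appendices

\section{Proof of Lemma~\ref{lem:generic}}
\label{app:generic}
We drop the index $s$. Let $A(g)$ and $B(g)$ be the smallest and the largest maximizer of $F(\cdot,E(g))$.

The set $\{g:y(g)\in E\}$ is a subspace of $\mathbb C^K$. Either it is a null set, or every $v_k$ lies in $E$. In the second case, suppose $v_k\notin B(g)$. Adding $\langle v_k\rangle$ to $B(g)$ would change $F$ by $s-1\geq0$, although $B(g)$ is the largest maximizer. This settles the case $y(g)\in E$.

For $k\in[K]$ and an integer $c>\Phi(E)$, define the exceptional set
\begin{align}
 \mc N_{k,c}=\big\{g:\ \Phi(E(g))=c,\ \ v_k\notin B(g),\ \ \pi_k(A(g)\cap E)=\pi_kA(g)\big\}.
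\end{align}
It is defined by polynomial conditions and quantifiers over finitely many complex variables, so it is constructible and hence measurable.

\emph{Step 1: $\mc N_{k,c}$ is a null set.}
By Fubini's theorem, it suffices to show that it contains no two distinct points $g,g'$ that differ only in coordinate $k$. Suppose it does. Write $v=v_k$, $A=A(g)$, $B=B(g)$, $A'=A(g')$, and consider the box $D=A'+\langle v\rangle$. Since $v\notin B(g')$, we have $v\notin A'$ and $\dim D=\dim A'+1$.

We first note that
\begin{align}
 D\cap E(g')\subseteq A'. \label{eq:a1}
\end{align}
Otherwise $F(D,E(g'))\geq c+s-1\geq c$. Then $D$ would be a maximizer for $E(g')$, and $v$ would lie in $B(g')$.

Next we show that
\begin{align}
 A\subseteq D. \label{eq:a2}
\end{align}
As $c>\Phi(E)$, neither $y(g)$ nor $y(g')$ lies in $E$. So the map $e+\lambda y(g')\mapsto e+\lambda y(g)$, with $e\in E$ and $\lambda\in\mathbb C$, is an isomorphism from $E(g')$ to $E(g)$. It changes each vector by a multiple of $v$, and therefore maps $A'\cap E(g')$ into $D\cap E(g)$. Hence $F(D,E(g))\geq c-1$. The box $B+D$ contains $v$, so it is strictly larger than $B$ and is not a maximizer. Because $F$ is integer-valued, $F(B+D,E(g))\leq c-1$. Now \eqref{eq:super} gives
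\begin{align}
 F(B\cap D,E(g))\geq c+(c-1)-(c-1)=c.
\end{align}
Thus $B\cap D$ is a maximizer and contains the smallest one. This proves \eqref{eq:a2}.

By \eqref{eq:a2} and \eqref{eq:a1}, $A\cap E\subseteq A'$. Since $g\in\mc N_{k,c}$, it follows that $\pi_kA=\pi_k(A\cap E)\subseteq\pi_kA'$. For $j\neq k$, \eqref{eq:a2} gives $\pi_jA\subseteq\pi_jA'$. Both spaces are boxes, so $A\subseteq A'$.

Finally, $F(A,E(g))=c>F(A,E)$, so $A$ contains a vector $y(g)+e$ with $e\in E$. Then
\begin{align}
 y(g')+e=\big(y(g)+e\big)+(g_k'-g_k)v
\end{align}
lies in $D\cap E(g')$, and hence in $A'$ by \eqref{eq:a1}. As $y(g)+e\in A\subseteq A'$ and $g'_k\neq g_k$, we get $v\in A'$, a contradiction.

\emph{Step 2: Conclusion.}
Let $g$ have nonzero entries, lie in none of the sets $\mc N_{k,c}$, and satisfy $\Phi(E(g))>\Phi(E)$. Write $A=A(g)$, $B=B(g)$ and $\mc K=\{k:v_k\notin B\}$. The box $A^0=\bigoplus_k\pi_k(A\cap E)$ is contained in $A$ and contains $A\cap E$. For $k\in\mc K$, its $k$-th summand is strictly smaller than that of $A$, because $g$ is not exceptional. Therefore
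\begin{align}
 \dim A^0\leq\dim A-|\mc K|,\qquad\dim(A^0\cap E)\geq\dim(A\cap E(g))-1.
\end{align}
It follows that $\Phi(E)\geq F(A^0,E)\geq\Phi(E(g))-s+|\mc K|$, and so $|\mc K|<s$.

Suppose $\mc K$ is nonempty. Then $y(g)\notin B$, since $B$ is a box and the $g_k$ are nonzero. Adding the forms $v_k$, $k\in\mc K$, to $B$ gives a box that contains $y(g)$. This raises $F(\cdot,E(g))$ by at least $s-|\mc K|>0$, which is impossible. Hence $\mc K$ is empty. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:est}}
\label{app:est}
Fix $\mc J$ and put $U_t=(\bar Y_2^{t-1},W_{\mc J},W_{21},\ldots,W_{2K},G^{t-1})$. The pair $(X_t,U_t)$ is independent of $g_t$. The coefficients $h_t,G_{t+1},\ldots,G_n$ are independent of $(X_t,U_t,g_t)$. Hence
\begin{align}
 H(\bar Y_2^n|W_{\mc J},\Omega)=\sum_tH(\bar Y_{2,t}|U_t,g_t). \label{eq:b1}
\end{align}
Fix $t$ and drop it from the notation. Using fresh randomness, which we include in $\omega$, draw $\hat X$ from the conditional law of $X$ given $(U,g,\bar Y_2)$. Then $(\hat X,U,g,\bar Y_2)$ has the same law as $(X,U,g,\bar Y_2)$. In particular, $I(g;\hat X|U)=0$ and $\lfloor g\cdot\hat X\rfloor=\lfloor g\cdot X\rfloor$. So $\Delta=X-\hat X$ satisfies $|g\cdot\Delta|^2\leq2$. We have
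\begin{align}
 H(\bar Y_2|U,g)\overset{(a)}{\geq}I(X;\hat X|U,g)\overset{(b)}{=}I(X,g;\hat X|U)\geq I(g;\hat X|U,X)\overset{(c)}{\geq}I(g;\Delta), \label{eq:b2}
\end{align}
where $(a)$ is data processing, $(b)$ uses $I(g;\hat X|U)=0$, and $(c)$ uses $I(g;U,X)=0$.

Let $g'$ be an independent copy of $g$. For a fixed vector $\delta$, we have $g'\cdot\delta\sim\mc{CN}(0,\|\delta\|^2)$, and thus $\Ex\,e^{-|g'\cdot\delta|^2}=1/(1+\|\delta\|^2)$. Apply the Donsker--Varadhan inequality $D(\mu\|\nu)\geq\Ex_\mu\psi-\ln\Ex_\nu e^\psi$ (in nats), with $\mu$ the law of $g$ given $\Delta$, $\nu$ the law of $g$, and $\psi=-|g\cdot\Delta|^2$. Averaging over $\Delta$ gives
\begin{align}
 I(g;\Delta)\geq\Ex\log(1+\|\Delta\|^2)-2\log e. \label{eq:b3}
\end{align}
Set $L=\lceil\log(1+\|\Delta\|^2)\rceil$. The base of the logarithm is $4$, so $\|\Delta\|\leq2^L$. Combining \eqref{eq:b1}--\eqref{eq:b3} proves \eqref{eq:est}. \hfill$\blacksquare$

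\section{Proof of Lemma~\ref{lem:split}}
\label{app:split}
\emph{Step 1: Quantization.}
Let $\Lambda$ be the collection of all $L_{\mc J,t}$. A nonnegative integer random variable satisfies $H(L)\leq\log(e(1+\Ex L))$. By \eqref{eq:est}, \eqref{eq:fano} and Jensen's inequality, $H(\Lambda)\lesssim0$. Write $\Ht$ and $\tilde I$ for entropy and mutual information conditioned on $(\Omega,\Lambda)$. Conditioning on $\Lambda$ lowers an entropy by at most $H(\Lambda)$. In particular, the messages stay nearly independent:
\begin{align}
 \sum_k\Ht(W_k)-\Ht(W)\lesssim0,\qquad\tilde I(W_{\mc J};W_{\mc J^c})\lesssim0. \label{eq:indep}
\end{align}

An \emph{array} is a family $\ell=(\ell_{k,t})$ with values in $\{0,1,\ldots,\infty\}$ that is a function of $\Lambda$. Let $X[\ell]$ be the family of all $\lfloor2^{-\ell_{k,t}}X_{k,t}\rfloor$, with $2^{-\infty}=0$. Given $(\Omega,\Lambda)$, the entries with index $k$ are functions of $W_k$, and coarser entries are functions of finer ones. Let $\mu_t(\ell)$ and $\nu_t(\ell)$ be the largest and the second largest of $\ell_{1,t},\ldots,\ell_{K,t}$, counted with multiplicity. Then
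\begin{align}
 \Ht(\bar Y_1^n|X[\ell])&\lesssim\sum_t\Ex\mu_t(\ell), \label{eq:mu}\\
 \Ht(\bar Y_1^n|X[\ell],\bar Y_2^n)&\lesssim\sum_t\Ex\nu_t(\ell). \label{eq:nu}
\end{align}
Indeed, $X[\ell]$ locates every input in slot $t$ to within $O(2^{\mu_t})$. This leaves $O(4^{\mu_t}(1+\|h_t\|)^2)$ values for $\bar Y_{1,t}$, which proves \eqref{eq:mu}. It also locates all inputs but one to within $O(2^{\nu_t})$. With $\bar Y_{2,t}$, the last input is then located to within $O(2^{\nu_t}(1+\|g_t\|)/\min_k|g_{k,t}|)$. The logarithms of these channel factors are integrable, and \eqref{eq:nu} follows.

Let $L_{\mc J}$ be the array with entries $\ell_{k,t}=L_{\mc J,t}$. Given $(\bar Y_2^n,W_{\mc J},\Omega,\Lambda,\omega)$, each entry of $X[L_{\mc J}]$ takes at most $9$ values by \eqref{eq:est}. Removing $\omega$ from the conditioning costs at most $I(W,\Lambda;\omega|\bar Y_2^n,W_{\mc J},\Omega)\leq H(\Lambda)$. Hence
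\begin{align}
 \Ht(X[L_{\mc J}]\,|\,\bar Y_2^n,W_{\mc J})\lesssim0. \label{eq:tops}
\end{align}

Let $T=X[L_\emptyset]$, and let $T_k$ consist of its entries with index $k$. Define
\begin{align}
 r=\Ht(T),\qquad u=\Ht(\bar Y_2^n|T),\qquad\zeta=\Ht(\bar Y_1^n|T).
\end{align}
By \eqref{eq:tops}, $r+u\lesssim\beta$. By \eqref{eq:fano}, $nR_1\lesssim r+\zeta$. By \eqref{eq:mu} and \eqref{eq:est}, $\zeta\lesssim\beta$. This proves \eqref{eq:s1}.

\emph{Step 2: Proof of \eqref{eq:s2}.}
Let $Z$ be a function of $(W_{\mc J^c},\Omega,\Lambda)$ with $\Ht(Z|\bar Y_2^n,W_{\mc J})\lesssim0$. Then, by \eqref{eq:indep},
\begin{align}
 \Ht(Z|T)\leq\Ht(Z|T_{\mc J^c})\lesssim\Ht(Z|T_{\mc J^c},W_{\mc J})\lesssim\Ht(\bar Y_2^n|T_{\mc J^c},W_{\mc J})\leq u. \label{eq:cheap}
\end{align}
This applies to $Z=(\lfloor X_{k,t}\rfloor)_t$ with $\mc J=[K]\setminus\{k\}$, because $\bar Y_{2,t}$ and the other inputs locate $X_{k,t}$ to within $\sqrt2/|g_{k,t}|$. Summing over $k$ and using \eqref{eq:mu} for the all-zero array gives $\zeta\lesssim Ku$.

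\emph{Step 3: Proof of \eqref{eq:s3}.}
Let $M=2^K$, which is a multiple of $8$. For each of the $M$ sets $\mc J$, define the array $\ell^{\mc J}$ by $\ell^{\mc J}_{k,t}=L_{\mc J,t}$ for $k\notin\mc J$ and $\ell^{\mc J}_{k,t}=\infty$ for $k\in\mc J$. Put $\Psi(\ell)=\Ht(X[\ell]\,|\,T)\geq0$. By \eqref{eq:tops} and \eqref{eq:cheap}, $\Psi(\ell^{\mc J})\lesssim u$.

We now use a standard uncrossing argument \cite{Fujishige}. With entrywise minimum and maximum, $X[\min(\ell,\ell')]$ is equivalent to the pair $(X[\ell],X[\ell'])$, and $X[\max(\ell,\ell')]$ is a function of either member of the pair. Thus
\begin{align}
 \Psi(\min(\ell,\ell'))+\Psi(\max(\ell,\ell'))\leq\Psi(\ell)+\Psi(\ell').
\end{align}
A fixed sequence of such exchanges, as in bubble sort, sorts the $M$ arrays in every entry. We obtain arrays $\ell^1\leq\cdots\leq\ell^M$, where $\ell^j_{k,t}$ is the $j$-th smallest of the values $\ell^{\mc J}_{k,t}$, and $\sum_j\Psi(\ell^j)\lesssim Mu$. By the chain rule and \eqref{eq:nu},
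\begin{align}
 \zeta\lesssim\Psi(\ell^j)+u+\sum_t\Ex\nu_t(\ell^j),\qquad j=1,\ldots,3M/8. \label{eq:eachj}
\end{align}

Fix $t$, and let $\lambda_1\leq\cdots\leq\lambda_M$ be the values $L_{\mc J,t}$ in increasing order. Consider the sets $\mc J$ that give the first $M/4+2j-1$ of them. For any two transmitters, at most $M/4$ of these sets contain both. So one of the two, say $k$, is missing from at least $j$ of them, and $\ell^j_{k,t}\leq\lambda_{M/4+2j-1}$. Applying this to the two transmitters with the largest entries gives $\nu_t(\ell^j)\leq\lambda_{M/4+2j-1}$. Therefore
\begin{align}
 \sum_{j=1}^{3M/8}\nu_t(\ell^j)\leq\frac12\sum_{j=1}^{3M/8}\big(\lambda_{M/4+2j-1}+\lambda_{M/4+2j}\big)\leq\frac12\sum_{\mc J}L_{\mc J,t}. \label{eq:sort}
\end{align}
By \eqref{eq:est},
\begin{align}
 \sum_t\Ex L_{\mc J,t}\lesssim\Ht(\bar Y_2^n|W_{\mc J})\leq\sum_{k\notin\mc J}\Ht(T_k)+u.
\end{align}
Each $k$ is missing from half of the sets $\mc J$. Moreover, $\sum_k\Ht(T_k)\lesssim r$ by \eqref{eq:indep} and data processing. Hence $\sum_{\mc J}\sum_t\Ex L_{\mc J,t}\lesssim M(r/2+u)$. Summing \eqref{eq:eachj} over $j$ and using \eqref{eq:sort}, we arrive at
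\begin{align}
 \frac{3M}{8}\,\zeta\lesssim Mu+\frac{3M}{8}\,u+\frac M2\Big(\frac r2+u\Big).
\end{align}
So $\zeta\lesssim\frac23r+5u$, which proves \eqref{eq:s3}. \hfill$\blacksquare$

\end{document}
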